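\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{The Limits of Strategy-Proof Improvement in Multi-Unit Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Random serial dictatorship is strategy-proof and ex post efficient, yet its lotteries can be worse for everyone than other feasible lotteries. This paper asks whether a strategy-proof mechanism can recover part of this loss without harming anyone. I consider balanced markets, in which agent $i$ receives $q_i$ objects and the quotas add up to the number of objects. The answer is negative whenever $\sum_i 2^{-q_i}<3/2$, and in particular whenever each of $n$ agents receives at least $\log_2 n$ objects. In these markets, no strategy-proof and ex post efficient mechanism is stochastically dominated by another strategy-proof mechanism. No invariance, symmetry, or non-bossiness assumption is needed. In a market of any size with common quota $q$, a strategy-proof improvement would have to benefit at least $3\cdot 2^{q-1}$ different agents. The balanced market with one object per agent remains open.
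\end{abstract}

\section{Introduction}\label{sec:introduction}

Players are drafted by teams, shifts are divided among workers, and estates are divided among heirs, often without payments. A standard way to do this is random serial dictatorship (RSD). The agents are ordered at random, and each in turn fills her quota with her favorite remaining objects. Truthful reporting is a dominant strategy, and every realized allocation is efficient. The lottery itself need not be efficient, however. Agents may be able to exchange probability shares so that all of them gain in the sense of stochastic dominance \citep{bm2001,kojima2009}.

It is natural to ask whether some of these gains can be realized without giving up strategy-proofness. The question goes back to \citet{zhou1990}. When each agent demands one object, improvements are known if agents have outside options \citep{erdil2014} and, apart from small cases, if the numbers of agents and objects differ \citep{bzh2026,csaji2026}. These improvements rely on an object or an agent that may remain unassigned. Much less is known about balanced markets, where every object is assigned and every quota is filled. For unit demand, \citet{basteck2025} exclude improvements that satisfy an additional axiom, bounded invariance. Without that axiom, the answer is known for at most five agents, the last case by computer \citep{csaji2026}.

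This paper answers the multi-unit version of the question for all balanced markets whose quotas satisfy
\begin{equation}\label{eq:quota}
\sum_{i\in N}2^{-q_i}<\frac32 .
\end{equation}
In such a market, a strategy-proof mechanism that is always at least as good as RSD for every agent has exactly the assignment probabilities of RSD. The same is true with any strategy-proof and ex post efficient mechanism in place of RSD. The competing mechanism may depend on the reported rankings in an arbitrary way. With a common quota $q$, condition \eqref{eq:quota} reads $n<3\cdot2^{q-1}$. It covers up to $5$ agents with two objects each, up to $47$ agents with five objects each, and up to $1535$ agents with ten objects each. To my knowledge, this is the first result that excludes all strategy-proof improvements on RSD in an infinite family of markets without outside options in which RSD is ex ante inefficient.

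The result falls short of a complete answer for balanced markets. With unit demand, \eqref{eq:quota} allows only two agents, so I do not settle that problem. Nor do I know whether the conclusion holds in multi-unit markets that violate \eqref{eq:quota}. For those markets I prove a lower bound, exponential in the quota, on the number of agents whom an improvement must benefit.

\paragraph{Related Literature.}
One line of work studies strategy-proof improvements when agents have an outside option. \citet{apr2009} show that deferred acceptance with a fixed tie-breaking rule admits none. \citet{erdil2014} proves the same for every non-wasteful strategy-proof random mechanism, and \citet{alva2019} give a general treatment. In these arguments, an agent who gains declares her less preferred objects unacceptable. That report is unavailable here.

The closest papers are those without outside options. \citet{basteck2025} show that an ex post efficient, strategy-proof, and boundedly invariant mechanism is not dominated by any strategy-proof and boundedly invariant mechanism. Bounded invariance says that an agent who reorders objects below a given object does not change anyone's probability of receiving it. \citet{bzh2026} ask for which numbers of agents and objects RSD is dominated, and they answer the question for most unbalanced markets. \citet{csaji2026} complete the unbalanced case. They also show that, in a balanced market, an improvement cannot be confined to a fixed pair of agents. All three papers assume unit demand. Theorem~\ref{thm:group} below extends the last of these results to arbitrary quotas, and the size of the excluded groups grows exponentially with the quota.

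For multi-unit demand, \citet{papai2000} and \citet{hatfield2009} characterize dictatorial mechanisms among deterministic ones, using non-bossiness. \citet{kojima2009} and \citet{aziz2014} study the conflict between incentives and full ex ante efficiency. \citet{budish2012} document the welfare cost of RSD in course allocation, and \citet{hosseini2019} study RSD with quotas under lexicographic preferences. These results do not exclude a random mechanism that is itself inefficient but improves on RSD.

The proof starts from two known ideas. The first is that strategy-proofness makes an agent's gain on a top set independent of how she orders the objects inside and outside that set (see, for example, \citealp[Lemma~2]{csaji2026}). The second is to change reports one agent at a time while keeping some gain alive. Arguments of this kind appear in \citet{basteck2025} and, for deferred acceptance, in \citet{eguchi2026}. What is new is an induction that deletes objects one by one, at a total cost that does not depend on their number.

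\paragraph{}
Section~\ref{sec:model} sets out the model, and Section~\ref{sec:main} states and explains the main theorem. Section~\ref{sec:analysis} applies it to familiar mechanisms. Section~\ref{sec:many} treats markets with arbitrarily many agents, and Section~\ref{sec:conclusion} concludes. The proofs are in Appendix~\ref{app:proofs}.

\section{Model}\label{sec:model}

\subsection{Primitives}
There is a finite set $N$ of $n\ge2$ agents and a finite set $O$ of distinct objects. Agent $i$ has an integer quota $q_i\ge1$, and the market is balanced: $\sum_{i\in N}q_i=|O|$. An \emph{allocation} $\mu=(\mu_i)_{i\in N}$ is a partition of $O$ with $|\mu_i|=q_i$ for every $i$.

Each agent $i$ has a strict ranking $P_i$ of $O$, and every ranking is possible. I write $P=(P_i)_{i\in N}$ for a profile, $P_{-i}$ for the rankings of the agents other than $i$, and $P_K$ and $P_{-K}$ for the rankings inside and outside a group $K$. A \emph{top set} of $P_i$ is a nonempty proper subset $U$ of $O$ such that $P_i$ ranks every object in $U$ above every object outside $U$.

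A \emph{mechanism} $f$ maps each profile to a lottery over allocations. For $U\subseteq O$, let $f_i(P,U)$ be the expected number of objects in $U$ that $i$ receives at $P$. Thus $f_i(P,\{y\})$ is her probability of receiving $y$, and $f_i(P,O)=q_i$. Two mechanisms are \emph{equivalent} if they give every agent every object with the same probability at every profile.

\subsection{Objectives}
Lotteries are compared by stochastic dominance, as in \citet{kojima2009}. One lottery is at least as good as another for an agent if it gives her at least as many objects, in expectation, from each of her top sets. This holds exactly when it gives at least as much expected utility for every additive utility function consistent with her ranking.

\begin{definition}[Strategy-proofness]
A mechanism $f$ is strategy-proof if, for every $i$, $P$, $P_i'$, and every top set $U$ of $P_i$,
\[
f_i(P,U)\ge f_i\bigl((P_i',P_{-i}),U\bigr).
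\]
\end{definition}

\begin{definition}[Ex post efficiency]
An allocation $\mu$ is efficient at $P$ if there is no allocation $\nu\ne\mu$ with $|\nu_i\cap U|\ge|\mu_i\cap U|$ for every $i$ and every top set $U$ of $P_i$. A mechanism is ex post efficient if, at every profile, it gives positive probability only to efficient allocations.
\end{definition}

This is a weak requirement. It holds for any allocation that is Pareto efficient for some additive utilities consistent with the rankings.

\begin{definition}[Dominance]
A mechanism $g$ weakly dominates $f$ if $g_i(P,U)\ge f_i(P,U)$ for every $i$, $P$, and every top set $U$ of $P_i$. It dominates $f$ if, in addition, one of these inequalities is strict.
\end{definition}

If none of the inequalities is strict, then $g$ and $f$ are equivalent.

\section{Impossibility of Strategy-Proof Improvement}\label{sec:main}

A designer who wishes to improve on a mechanism may let any agent's report determine who trades with whom, and in which objects. The main result says that this freedom is of no use when the quotas satisfy \eqref{eq:quota}.

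\begin{theorem}\label{thm:main}
Suppose that $\sum_{i\in N}2^{-q_i}<3/2$, and let $f$ be strategy-proof and ex post efficient. Then every strategy-proof mechanism that weakly dominates $f$ is equivalent to $f$.
\end{theorem}

The proof is in Appendix~\ref{proof:main}. It uses three facts about an improvement. First, an agent who gains on a top set $U$ keeps that gain under every report that has $U$ as a top set. Second, her gain moves probability from her best object outside $U$ to her worst object in $U$, and these movements must cancel at every object. Third, say that agent $j$ \emph{claims} her $q_j$ favorite objects. No agent can gain on $U$ if everything outside $U$ is claimed by others, because ex post efficiency then already fills her quota from $U$.

The proof deletes objects one at a time while preserving some gain. Keep an object $y$ at the top of one agent's ranking, and push $y$ down in the other rankings as far as possible. No probability then moves through $y$, so $y$ can be deleted. The agent who keeps $y$ on top uses up one of her claims. This cost cannot be paid for every object, and the proof controls it in two ways.

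If some agent cannot push $y$ to the bottom, she gains nothing in the reduced problem and can be deleted as well. One agent then loses a claim and another leaves, which does not raise the sum in \eqref{eq:quota} if the first agent had the most claims. If instead everyone else ranks $y$ last, the agent who keeps $y$ acquires a useful property. Whenever she gains, there is another agent whose report can be changed at will without destroying her gain. Should she later have to keep a second object of this kind, that other agent can take it over. Deletions of the second kind therefore cost each agent at most one claim in total.

\section{Analysis of Existing Mechanisms}\label{sec:analysis}

In a \emph{serial dictatorship}, the agents move in a fixed order, and each agent $i$ takes her $q_i$ favorite objects among those that remain. RSD draws the order uniformly at random. The following fact is standard.

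\begin{proposition}\label{prop:rsd}
Every fixed lottery over serial dictatorships, including RSD, is strategy-proof and ex post efficient.
\end{proposition}

A proof is in Appendix~\ref{proof:rsd}. By Theorem~\ref{thm:main}, none of these mechanisms is dominated by a strategy-proof mechanism when \eqref{eq:quota} holds. This is so even though RSD leaves gains from trade, as the next example shows. The rankings are those of \citet{bm2001}; see also \citet{kojima2009}.

\begin{example}\label{ex:two}
Let $N=\{1,2\}$, $O=\{a,b,c,d\}$, and $q_1=q_2=2$, with
\[
P_1: a,b,c,d\qquad\text{and}\qquad P_2: b,a,d,c.
\]
RSD gives each agent each object with probability $1/2$. Both strictly prefer the allocation that gives $\{a,c\}$ to agent~$1$ and $\{b,d\}$ to agent~$2$.
\end{example}

Here the obstacle to an improvement can be seen directly. Let $P_1'$ be the ranking $a,c,d,b$. At $(P_1',P_2)$, RSD gives agent~$2$ object $b$ for sure and object $a$ with probability $1/2$. A mechanism that weakly dominates RSD must therefore give $a$ to agent~$1$ with probability at most $1/2$ at this profile. If it gave her $a$ with a higher probability at $(P_1,P_2)$, strategy-proofness would fail for an agent~$1$ whose true ranking is $P_1'$.

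The same inefficiency occurs in every market in which two agents have quotas of at least two. Give those two agents $q_i-2$ private objects each, and give every other agent $q_i$ private objects. Let each agent rank her own private objects first and the private objects of others last. RSD then divides $a,b,c,d$ as in the example. With more agents the direct argument no longer suffices, because an improvement can bring in new trading partners when a report changes. Theorem~\ref{thm:main} shows that this does not help. In particular, under \eqref{eq:quota}, any rule that starts from the RSD probabilities and carries out mutually beneficial exchanges is manipulable unless it never exchanges anything.

Ex post efficiency cannot be dropped from the theorem. In the market of Example~\ref{ex:two}, the mechanism that draws an allocation uniformly at random is strategy-proof. It gives an agent $1/2$, $1$, and $3/2$ objects in expectation from her top sets of size one, two, and three. RSD always gives her at least this much, and it gives her more when the two rankings are opposite.

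\section{When the Market Has Many Agents}\label{sec:many}

Now let the quotas and the number of agents be arbitrary. One way to seek an improvement is to fix the reports of most agents, leave their lotteries unchanged, and let a small group trade. The next result shows how large that group must be.

\begin{theorem}\label{thm:group}
Let $f$ be strategy-proof and ex post efficient, and let $g$ be a strategy-proof mechanism that weakly dominates $f$. Fix a group $K\subseteq N$ with $\sum_{i\in K}2^{-q_i}<3/2$, and fix $P_{-K}$. Suppose that, for every $P_K$, each agent outside $K$ has the same assignment probabilities under $f$ and $g$ at $(P_K,P_{-K})$. Then the same is true of each agent in $K$.
\end{theorem}

The proof is in Appendix~\ref{proof:group}. With unit demand, the theorem applies to pairs of agents, the case treated for RSD by \citet[Proposition~4]{csaji2026}. Taking $K$ to be the set of all agents who ever gain gives a bound that holds in every balanced market.

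\begin{corollary}\label{cor:many}
Suppose that every quota is at least $q$. If a strategy-proof mechanism dominates a strategy-proof and ex post efficient mechanism, then at least $3\cdot2^{q-1}$ different agents are strictly better off, each at some profile.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

In a balanced market where every agent receives at least logarithmically many objects, no part of the ex ante inefficiency of RSD can be removed by a strategy-proof mechanism unless some agent loses on some top set at some profile. The same holds for every strategy-proof and ex post efficient mechanism.

Condition \eqref{eq:quota} is needed only for the step of the proof that deletes an agent, and I have no example showing that it is necessary. Removing it would settle the balanced unit-demand problem. It would also be of interest to allow mechanisms that elicit cardinal utilities, which the present model does not cover.

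\appendix
\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{proof:main}

Ex post efficiency is used only through the first lemma.

\begin{lemma}\label{lem:support}
Let $\mu$ be efficient at $P$, and let $U$ be a top set of $P_i$. Suppose that every object outside $U$ is among the $q_j$ favorite objects of some agent $j\ne i$. Then $\mu_i\subseteq U$.
\end{lemma}

\begin{proof}
Write $a\to b$ if the agent who holds $a$ prefers $b$ to $a$ and does not hold $b$. Trading along a directed cycle replaces some objects by better ones for each agent involved. Efficiency therefore rules out directed cycles.

For each $b\notin U$, choose an agent $j(b)\ne i$ who has $b$ among her $q_{j(b)}$ favorite objects. Call $b\notin U$ \emph{misplaced} if $j(b)$ does not hold it. If $b$ is misplaced, then $j(b)$ holds an object $a$ that is not among her $q_{j(b)}$ favorites, and so $a\to b$. Moreover, either $a\in U$, or $j(a)\ne j(b)$ and $a$ is misplaced.

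Suppose that $i$ holds some $b_0\notin U$. Then $b_0$ is misplaced, and the previous paragraph gives a sequence $b_0\leftarrow b_1\leftarrow b_2\leftarrow\cdots$ that continues until it reaches $U$. If it never does, it contains a cycle. If it reaches $b_t\in U$, then $b_t$ is held by $j(b_{t-1})\ne i$, so $b_0\to b_t$, and again there is a cycle.
\end{proof}

The induction runs over a class of combinatorial structures that record where gains occur. Let $K$ be a finite set of agents and $O$ a finite set of objects, with no relation assumed between their sizes. A \emph{pair} at a profile $P=(P_i)_{i\in K}$ is a pair $(i,U)$ in which $U$ is a top set of $P_i$. Its \emph{head} is the worst object in $U$, and its \emph{tail} is the best object outside $U$, both according to $P_i$.

\begin{definition}[Gain system]
A gain system on $(K,O)$ consists of a set of \emph{active} pairs at each profile, an integer $s_i\ge0$ for each agent, and a set $B\subseteq K$. Agent $i$ \emph{claims} her $s_i$ favorite objects, or all objects if $s_i\ge|O|$. Her \emph{capacity} is $c_i=s_i+1$ if $i\in B$ and $c_i=s_i$ otherwise. Every capacity must be at least $1$, and the following must hold at every profile $P$.
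\begin{itemize}
\item[(G1)] If $(i,U)$ is active at $P$ and $U$ is a top set of $P_i'$, then $(i,U)$ is active at $(P_i',P_{-i})$.
\item[(G2)] An object is the head of some active pair if and only if it is the tail of some active pair.
\item[(G3)] If $(i,U)$ is active, then some object outside $U$ is claimed by no agent other than $i$.
\item[(G4)] If $(i,U)$ is active at $P$ and $i\in B$, then there is an agent $r\in K\setminus B$ such that $(i,U)$ is active at $(P_r',P_{-r})$ for every ranking $P_r'$.
\end{itemize}
\end{definition}

Call an agent $r$ as in (G4) a \emph{proxy} for the pair. An agent is active if she has an active pair, and a profile is active if some agent is active at it. The system is \emph{nontrivial} if it has an active profile. Its \emph{weight} is $\sum_{i\in K}2^{-c_i}$.

At an active profile, at least two agents are active. Indeed, the head of an agent's smallest active top set is not the tail of any of her own active pairs, so (G2) requires a second agent.

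\begin{lemma}\label{lem:system}
Let $f$ be strategy-proof and ex post efficient, and let $g$ be a strategy-proof mechanism that weakly dominates $f$. Fix $K\subseteq N$ and $P_{-K}$. Suppose that the agents outside $K$ have the same assignment probabilities under $f$ and $g$ at every profile $P=(P_K,P_{-K})$. Declare a pair $(i,U)$ with $i\in K$ active at $P_K$ if $g_i(P,U)>f_i(P,U)$. With $s_i=q_i$ and $B=\emptyset$, this is a gain system.
\end{lemma}

\begin{proof}
If $U$ is a top set of both $P_i$ and $P_i'$, strategy-proofness in both directions gives $f_i(P,U)=f_i((P_i',P_{-i}),U)$. The same holds for $g$, which proves (G1).

Fix $P$ and an object $y$. Let $\alpha_i$ be $g_i(P,U)-f_i(P,U)$ for the top set $U$ of $P_i$ with head $y$, and let $\alpha_i=0$ if $i$ ranks $y$ last. Define $\beta_i$ in the same way for the top set with tail $y$, and let $\beta_i=0$ if $i$ ranks $y$ first. Both mechanisms fill every quota, so
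\[
g_i(P,\{y\})-f_i(P,\{y\})=\alpha_i-\beta_i .
\]
Both assign $y$ with probability one, so $\sum_{i\in K}\alpha_i=\sum_{i\in K}\beta_i$. All terms are nonnegative, which proves (G2).

If every object outside $U$ is claimed by an agent other than $i$, Lemma~\ref{lem:support} gives $f_i(P,U)=q_i\ge g_i(P,U)$. This proves (G3). Condition (G4) is vacuous.
\end{proof}

The next lemma describes how to delete a claimed object.

\begin{lemma}\label{lem:delete}
In a gain system, let $h$ be an agent with $s_h\ge1$, and let $K'\subseteq K$. Let $P$ be an active profile at which $h$ ranks $y$ first and every member of $K'\setminus\{h\}$ ranks $y$ last. Let $\mathcal Q$ be the set of profiles that agree with $P$ outside $K'$ and at which each member of $K'$ gives $y$ the same position as at $P$. Suppose that no agent outside $K'$ is active at any profile in $\mathcal Q$.

By erasing $y$, identify $\mathcal Q$ with the set of all profiles of $K'$ over $O\setminus\{y\}$, and replace each active pair $(i,U)$ by $(i,U\setminus\{y\})$. Lower $s_h$ by one if $h\in K'$, and keep every other $s_i$. Then the resulting pairs are well defined and satisfy (G1)--(G3), and some profile is active.
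\end{lemma}

\begin{proof}
Consider a profile in $\mathcal Q$. No active pair has tail $y$. Agent $h$ ranks $y$ first, and for $i\in K'\setminus\{h\}$ such a pair would be $(i,O\setminus\{y\})$, which (G3) excludes because $h$ claims $y$. By (G2), no active pair has head $y$ either. Hence, for every active pair $(i,U)$, the set $U\setminus\{y\}$ is a top set of the shortened ranking, with the same head and tail as before. Conditions (G1) and (G2) carry over, and the profile corresponding to $P$ is active.

For (G3), take an object outside $U$ that no agent other than $i$ claims in the original system. It is not $y$, since $y\in U$ if $i=h$, and $h$ claims $y$ otherwise. Every object that an agent claims after the deletion was claimed by her before it, so the same object verifies (G3).
\end{proof}

\begin{lemma}\label{lem:weight}
Every nontrivial gain system has weight at least $3/2$.
\end{lemma}

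\begin{proof}
Call a nontrivial gain system of weight less than $3/2$ a counterexample. Suppose that one exists, and take one with as few objects as possible.

\medskip\noindent
\emph{Step 1. At no active profile do all agents rank the same object last.}

Suppose that all agents rank $y$ last at some active profile. Keep $K$, $B$, and all $s_i$. Declare a pair active at a profile over $O\setminus\{y\}$ if it is active once $y$ is appended to the bottom of every ranking. At these extended profiles $y$ is never a head, so by (G2) it is never the tail of an active pair. The new pairs are therefore well defined, and (G1), (G2), and (G4) carry over.

Suppose that (G3) fails for a pair $(i,U)$. Then, at the extended profile, every object outside $U\cup\{y\}$ is claimed by an agent other than $i$. Let $i$ move $y$ to the position just below $U$. By (G1), $(i,U)$ is still active, and its tail is now $y$. By (G2), some active pair has head $y$. All other agents rank $y$ last, so this pair is $(i,U\cup\{y\})$. This contradicts (G3) in the original system. Thus (G3) carries over as well, and we have a counterexample with fewer objects, a contradiction.

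\medskip\noindent
\emph{Step 2. There is an active profile at which an agent $\ell$ with $s_\ell\ge1$ ranks some object $y$ first and all other agents rank $y$ last.}

We know that $|K|\ge2$. If $|K|\ge3$, let $\ell$ be an agent of maximal capacity. The weight is less than $3/2$, so $c_\ell\ge2$ and hence $s_\ell\ge1$. If $|K|=2$, let $\ell$ be an agent outside $B$. Such an agent exists by (G4) and nontriviality, and $s_\ell=c_\ell\ge1$.

Let $y$ be the favorite object of $\ell$ at some active profile. Among the active profiles at which $\ell$ ranks $y$ first, choose $P$ to maximize the sum of the positions of $y$ in the agents' rankings, where the top position counts as $1$. Let $R$ be the set of agents other than $\ell$ who do not rank $y$ last at $P$. We show that $R$ is empty. Suppose it is not, and define $\mathcal Q$ as in Lemma~\ref{lem:delete} with $h=\ell$ and $K'=K\setminus R$. The sum of the positions of $y$ is the same at all profiles in $\mathcal Q$.

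Consider a profile in $\mathcal Q$ and an active pair $(j,U)$ with $j\in R$. If $y\notin U$, agent $j$ can move $y$ to the bottom of her ranking. If $y\in U$ is not the head, she can move $y$ to the bottom of $U$. Either move keeps the pair active by (G1) and increases the sum, contrary to the choice of $P$. So every active pair of an agent in $R$ has head $y$, and in particular none has tail $y$. No active pair of an agent in $K'$ has tail $y$ either, because $\ell$ ranks $y$ first and (G3) applies to the others. By (G2), no active pair has head $y$. Hence no agent in $R$ is active on $\mathcal Q$, and Lemma~\ref{lem:delete} applies.

Give the reduced system the set $B\cap K'$. A proxy for an active pair at a profile in $\mathcal Q$ cannot belong to $R$. Otherwise she could move $y$ to the bottom while keeping the pair active, which would increase the sum. So (G4) carries over.

At least two agents are active at $P$, and they lie in $K'$. As $R$ is nonempty, $|K|\ge3$, so $c_\ell$ is maximal and at least $2$. All capacities in the reduced system are therefore at least $1$, and the weight changes by
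\[
2^{-(c_\ell-1)}-2^{-c_\ell}-\sum_{j\in R}2^{-c_j}
=2^{-c_\ell}-\sum_{j\in R}2^{-c_j}\le0 .
\]
This gives a counterexample with fewer objects. Hence $R$ is empty.

\medskip\noindent
\emph{Step 3. There is an active profile at which an agent $h\notin B$ ranks $y$ first and all other agents rank $y$ last.}

Take $\ell$ and $P$ from Step~2. If $\ell\notin B$, let $h=\ell$. Suppose that $\ell\in B$, and consider the profiles at which $\ell$ has ranking $P_\ell$ and all others rank $y$ last. If $\ell$ is active at none of them, apply Lemma~\ref{lem:delete} with $\ell$ as the agent who claims $y$ and with $K'=K\setminus\{\ell\}$. Since $\ell\in B$ is never a proxy, (G4) carries over with the set $B\setminus\{\ell\}$. The weight falls, so this is a counterexample with fewer objects.

Hence some pair $(\ell,U)$ is active at one of these profiles. Let $h\notin B$ be a proxy for it, and note that $s_h=c_h\ge1$. First let $h$ move $y$ to the top of her ranking. Then let $\ell$ move $y$ to the bottom of $U$. By (G4) and (G1), the pair $(\ell,U)$ remains active, and its head is now $y$. By (G2), some active pair has tail $y$. It does not belong to $h$, who ranks $y$ first. By (G3), it does not belong to an agent who ranks $y$ last, because $h$ claims $y$. It is therefore $(\ell,U\setminus\{y\})$. By (G1), this pair remains active when $\ell$ moves $y$ to the bottom of her ranking. The resulting profile is as required.

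\medskip\noindent
\emph{Step 4. The object $y$ can be deleted without changing the weight.}

Apply Lemma~\ref{lem:delete} to the profile from Step~3 with $K'=K$, and replace $B$ by $B\cup\{h\}$. Since $s_h$ falls by one, every capacity is unchanged. It remains to verify (G4).

We use the following observation. At a profile where all agents other than $h$ rank $y$ last, $h$ is not a proxy for any active pair of an agent in $B$. Otherwise the profile would remain active when $h$ also ranks $y$ last, contrary to Step~1. This proves (G4) in the reduced system for the agents in $B$.

Now let $(h,U)$ be active at a profile $Q\in\mathcal Q$, so that $y\in U$. Let $Q^*$ be obtained from $Q$ by letting $h$ move $y$ to the bottom of $U$. At $Q^*$, the pair $(h,U)$ is active with head $y$, so some active pair has tail $y$. If that pair belonged to $h$, she could move $y$ to the bottom of her ranking by (G1), contrary to Step~1. So it is $(w,O\setminus\{y\})$ for some $w\ne h$.

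If $w\notin B$, let $r=w$. If $w\in B$, let $r$ be a proxy for this pair at $Q^*$. In both cases $r\notin B\cup\{h\}$, by the observation. Let $Q_r'$ be any ranking with $y$ last. By (G1) in the first case and (G4) in the second, $(w,O\setminus\{y\})$ is active at $(Q_r',Q^*_{-r})$. By (G2), some active pair at that profile has head $y$. Only $h$ does not rank $y$ last, so this pair is $(h,U)$. By (G1), it remains active when $h$ returns to $Q_h$.

Thus $(h,U)$ is active at $(Q_r',Q_{-r})$ for every ranking $Q_r'$ with $y$ last. This is (G4) for $h$ in the reduced system. The reduced system is a counterexample with fewer objects, which is the final contradiction.
\end{proof}

To prove the theorem, let $g$ be strategy-proof and weakly dominate $f$. Lemma~\ref{lem:system} with $K=N$ gives a gain system of weight $\sum_{i\in N}2^{-q_i}<3/2$. By Lemma~\ref{lem:weight}, it has no active pair. So $g$ and $f$ agree on every top set at every profile, and hence they are equivalent. \qed

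\subsection{Proof of Proposition~\ref{prop:rsd}}\label{proof:rsd}
Fix an order of the agents. The set $S$ of objects available to agent $i$ does not depend on her report. By reporting truthfully she obtains $\min\{q_i,|S\cap U|\}$ objects from each of her top sets $U$, and no report gives her more. Averaging over orders proves strategy-proofness.

Let $\mu$ be the outcome of a serial dictatorship, and suppose that $\nu$ gives every agent at least as many objects from each of her top sets. The first agent receives her favorite objects under $\mu$, so she receives the same objects under $\nu$. Given this, the same argument applies to the second agent and the remaining objects, and so on. Hence $\nu=\mu$. \qed

\subsection{Proof of Theorem~\ref{thm:group} and Corollary~\ref{cor:many}}\label{proof:group}
Under the assumptions of Theorem~\ref{thm:group}, Lemma~\ref{lem:system} gives a gain system on $(K,O)$ of weight less than $3/2$. By Lemma~\ref{lem:weight}, it has no active pair. This proves the theorem.

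For the corollary, let $K$ be the set of agents who are strictly better off at some profile, and let $P$ be a profile at which one of them is. The agents outside $K$ have the same assignment probabilities under both mechanisms at every profile. The conclusion of Theorem~\ref{thm:group} fails for $K$ and $P_{-K}$, so
\[
\frac32\le\sum_{i\in K}2^{-q_i}\le|K|\,2^{-q}.
\]
Hence $|K|\ge3\cdot2^{q-1}$. \qed

\begin{thebibliography}{99}

\bibitem[Abdulkadiro\u{g}lu et~al.(2009)]{apr2009}
Abdulkadiro\u{g}lu, A., Pathak, P.~A., and Roth, A.~E. (2009).
Strategy-proofness versus efficiency in matching with indifferences: Redesigning the NYC high school match.
\emph{American Economic Review}, 99(5):1954--1978.

\bibitem[Alva and Manjunath(2019)]{alva2019}
Alva, S. and Manjunath, V. (2019).
Strategy-proof Pareto-improvement.
\emph{Journal of Economic Theory}, 181:121--142.

\bibitem[Aziz(2014)]{aziz2014}
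Aziz, H. (2014).
Random assignment with multi-unit demands.
arXiv:1401.7700.

\bibitem[Basteck and Ehlers(2025)]{basteck2025}
Basteck, C. and Ehlers, L. (2025).
On (constrained) efficiency of strategy-proof random assignment.
\emph{Econometrica}, 93(2):569--595.

\bibitem[Ben Zaquen and Holzman(2026)]{bzh2026}
Ben Zaquen, M. and Holzman, R. (2026).
The domain of RSD characterization by efficiency, symmetry, and strategy-proofness.
arXiv:2602.01224.

\bibitem[Bogomolnaia and Moulin(2001)]{bm2001}
Bogomolnaia, A. and Moulin, H. (2001).
A new solution to the random assignment problem.
\emph{Journal of Economic Theory}, 100(2):295--328.

\bibitem[Budish and Cantillon(2012)]{budish2012}
Budish, E. and Cantillon, E. (2012).
The multi-unit assignment problem: Theory and evidence from course allocation at Harvard.
\emph{American Economic Review}, 102(5):2237--2271.

\bibitem[Cs\'aji and Pej\'o(2026)]{csaji2026}
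Cs\'aji, G. and Pej\'o, B. (2026).
Improving random serial dictatorship through correlated lotteries.
arXiv:2612.20677.

\bibitem[Eguchi(2026)]{eguchi2026}
Eguchi, M. (2026).
The limits of rank-dependent priorities in school choice.
arXiv preprint.

\bibitem[Erdil(2014)]{erdil2014}
Erdil, A. (2014).
Strategy-proof stochastic assignment.
\emph{Journal of Economic Theory}, 151:146--162.

\bibitem[Hatfield(2009)]{hatfield2009}
Hatfield, J.~W. (2009).
Strategy-proof, efficient, and nonbossy quota allocations.
\emph{Social Choice and Welfare}, 33(3):505--515.

\bibitem[Hosseini and Larson(2019)]{hosseini2019}
Hosseini, H. and Larson, K. (2019).
Multiple assignment problems under lexicographic preferences.
In \emph{Proceedings of the 18th International Conference on Autonomous Agents and Multiagent Systems}.

\bibitem[Kojima(2009)]{kojima2009}
Kojima, F. (2009).
Random assignment of multiple indivisible objects.
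\emph{Mathematical Social Sciences}, 57(1):134--142.

\bibitem[P\'apai(2000)]{papai2000}
P\'apai, S. (2000).
Strategyproof multiple assignment using quotas.
\emph{Review of Economic Design}, 5(1):91--105.

\bibitem[Zhou(1990)]{zhou1990}
Zhou, L. (1990).
On a conjecture by Gale about one-sided matching problems.
\emph{Journal of Economic Theory}, 52(1):123--135.

\end{thebibliography}
\end{document}
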